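\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\VDW}{V_{\rm DW}}
\newcommand{\cEDW}{\mathcal{E}_{\rm DW}}
\newcommand{\hDW}{h_{\rm DW}}
\newcommand{\muex}{\mu_{\rm ex}}
\newcommand{\uex}{u_{\rm ex}}

\begin{document}

\title[Hartree tunneling in a double well]{A short proof of the tunneling estimates for the Hartree functional in a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Olgiati and Rougerie on the first two spectral gaps and the two lowest eigenfunctions of the Hartree Hamiltonian in a double well, when the wells move apart. All the rates are recovered, in every space dimension. The proof uses only that the mean-field potential is bounded and even. One Poincar\'e inequality bounds both gaps from below, and positivity of the heat flow replaces the construction of quasi-modes.
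\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the Hartree energy
\begin{equation}\label{eq:functional}
\cEDW[u]=\int_{\R^d}\left(|\nabla u|^2+\VDW|u|^2\right)dx+\frac{\lambda}{2}\iint_{\R^d\times\R^d}|u(x)|^2w(x-y)|u(y)|^2\,dxdy
\end{equation}
of repulsive bosons trapped in two wells at a large distance $L$ from one another:
\begin{equation}\label{eq:potential}
\VDW(x)=\rho(x)^s,\qquad \rho(x)=\min\big\{|x-\bx|,|x+\bx|\big\},\qquad \bx=\left(\tfrac L2,0,\dots,0\right).
\end{equation}
The positive minimizer $u_+$ of \eqref{eq:functional} at unit mass is the ground state of the mean-field Hamiltonian
\begin{equation}\label{eq:hamiltonian}
\hDW=-\Delta+\VDW+W,\qquad W=\lambda\, w*|u_+|^2.
\end{equation}
Write $\mu_+<\mu_-\le\muex$ for its three lowest eigenvalues, counted with multiplicity, and $u_+,u_-,\uex$ for corresponding orthonormal eigenfunctions. Olgiati and Rougerie \cite[Theorem~2.1]{OlgRou-21} proved that, as $L\to\infty$,
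\begin{itemize}
\item the first gap $\mu_--\mu_+$ closes at an explicit exponential rate;
\item the second gap $\muex-\mu_-$ stays open;
\item the densities $|u_+|^2$ and $|u_-|^2$ approach one another in $L^1$ at the same exponential rate as the first gap closes.
\end{itemize}
These facts are the one-body input for the study of the many-boson problem in \cite{OlgRouSpe-23}. See \cite{RouSpe-18} for an earlier work on that problem, and \cite{Cazalis-21} for an adaptation of several arguments of \cite{OlgRou-21} to Coulomb systems.

The classical approach to double wells goes through the one-well problem, see for instance \cite{Harrell-80,HelSjo-84,HelSjo-85}. So does the proof in \cite{OlgRou-21}, which is the only one we know of for the above statements. It first approximates $u_\pm$ by one-well Hartree minimizers, using a non-linear stability inequality and a list of overlap estimates. This is not precise enough for the densities. A second approximation is therefore built from Dirichlet quasi-modes, whose decay is followed into the opposite well by means of the two-well Agmon metric.

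Our proof needs neither approximation, and no one-well Hartree problem appears in it. It rests on two observations.
\begin{itemize}
\item Both gaps are bounded below by the Poincar\'e inequality for quotients $\phi/u_+$. One long box containing the two wells gives the first gap. Two cubes, one for each well, give the second.
\item For the densities, a one-sided bound on $|u_-|-u_+$ is enough, because the two masses are equal. To get it, change the sign of $u_+$ in one well and run the heat flow of $\hDW-\mu_+$. The solution stays between $-u_+$ and $u_+$, and after a time logarithmic in the first gap it is very close to $u_-$.
\end{itemize}

The tools themselves are known. The ground state representation was applied to tunneling in \cite{KacTho-69,Simon-84}, and it also gives the lower bound on the first gap in \cite{OlgRou-21}. Our Lemma~\ref{lem:gaps} is a localized variant of the comparison theorem of Kirsch and Simon \cite[Theorem~1.4]{KirSim-87}. The upper decay bound is Agmon's \cite{Agmon-82}. The lower one (Harnack's inequality followed by a barrier) and the trial state of Section~\ref{sec:upper} follow \cite[Section~4]{OlgRou-21}, with simpler choices. Finally, that $u_-/u_+$ should be nearly a step function is a familiar principle in the theory of metastable Markov semigroups \cite{Davies-82,BovGayKle-05}, and this is the point of view behind Section~\ref{sec:eigenvectors}.

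\section{Main results}\label{sec:main}

Let $d\ge1$, $s>0$ and $\lambda\ge0$. As in \cite{OlgRou-21}, the interaction $w$ is bounded and compactly supported, with
\begin{equation*}
w\ge0,\qquad\widehat w\ge0.
\end{equation*}
It is standard that \eqref{eq:functional} then has a minimizer at unit mass, unique up to a phase by convexity in $|u|^2$. Its positive representative $u_+$ solves $\hDW u_+=\mu_+u_+$. Since $w$ and $\widehat w$ are real, $w(-x)=w(x)$. By uniqueness $u_+(-x)=u_+(x)$, and therefore
\begin{equation}\label{eq:W}
0\le W\le M:=\lambda\|w\|_{L^\infty},\qquad W(-x)=W(x).
\end{equation}
This is all that we shall use about the non-linearity. The one-well Agmon distance and the tunneling parameter are
\begin{equation}\label{eq:T}
A(r)=\frac{r^{1+s/2}}{1+s/2},\qquad\boxed{T=e^{-2A(L/2)}.}
\end{equation}

\begin{theorem}[\textbf{Gaps and lowest eigenvectors in the double well}]\label{thm:main}\mbox{}\\
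There are $L_0,c>0$, and for each $\eps>0$ there are $c_\eps,C_\eps>0$, such that the following holds for all $L\ge L_0$.
\begin{itemize}
\item[$(i)$] \textbf{First spectral gap.}
\begin{equation}\label{eq:first gap}
c_\eps T^{1+\eps}\le\mu_--\mu_+\le C_\eps T^{1-\eps}.
\end{equation}
\item[$(ii)$] \textbf{Second spectral gap.}
\begin{equation}\label{eq:second gap}
\muex-\mu_-\ge c.
\end{equation}
\item[$(iii)$] \textbf{Lowest eigenvectors.}
\begin{align}
\big\||u_+|^2-|u_-|^2\big\|_{L^1}&\le C_\eps T^{1-\eps},\label{eq:L1}\\
\big\||u_+|-|u_-|\big\|_{L^2}&\le C_\eps T^{1/2-\eps},\label{eq:L2}\\
\big\||u_+|-|u_-|\big\|_{L^\infty}&\le C_\eps T^{1/2-\eps}.\label{eq:Linfty}
\end{align}
\end{itemize}
The constants depend only on $d,s,M$ and, where indicated, on $\eps$.
\end{theorem}

Some remarks on the statement:
\begin{enumerate}
\item For $d\le3$ and $s\ge2$ this is \cite[Theorem~2.1]{OlgRou-21}. The authors expected that the restriction on $d$ could be relaxed.
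\item The proof applies to $-\Delta+\VDW+W$ for any measurable $W$ obeying \eqref{eq:W}, with $u_+$ the positive normalized ground state. The potential $W$ may depend on $L$ in an arbitrary way.
\item The only symmetry we use is $x\mapsto-x$. The reflection $x_1\mapsto-x_1$, used in \cite{OlgRou-21}, need not leave $w$ invariant under the present assumptions.
\item The paper \cite{OlgRou-21} also identifies the limits of $u_\pm$ in each well, and has a qualitative theorem on higher eigenvalues. We do not revisit these separate statements.
\end{enumerate}

\medskip

The proof is divided as follows:
\begin{itemize}
\item Section~\ref{sec:prelim}: bounds that are uniform in $L$, and the decay of $u_+$.
\item Section~\ref{sec:gaps}: Items $(i)$ and $(ii)$.
\item Section~\ref{sec:eigenvectors}: Item $(iii)$.
\end{itemize}
Throughout, constants are independent of $L$ and may change from line to line, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Since $T<1$, it suffices to prove each bound for small $\eps$, and with a fixed multiple of $\eps$ in the exponent.

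\section{Preliminary estimates}\label{sec:prelim}

\subsection{Standard facts and uniform bounds}

The potential $\VDW+W$ is non-negative, locally bounded and confining. Hence $\hDW$ has compact resolvent, $e^{-t\hDW}$ preserves positivity, and the ground state is simple and strictly positive \cite[Chapter~XIII]{ReeSim4}. By elliptic regularity, eigenfunctions are in $W^{2,p}_{\rm loc}$ for all $p<\infty$, and thus $C^1$. We take them real. This is no loss in Item $(iii)$, since $\mu_-$ is simple by Item $(ii)$.

We shall use two textbook inequalities.
\begin{itemize}
\item \emph{Harnack} \cite[Theorem~8.20]{GilTru-01}. If $u\ge0$ is an $H^1$ solution of $\Delta u=Pu$ in $B(x,4r)$, with $|P|\le K$, then $\sup_{B(x,r)}u\le C(d,r,K)\inf_{B(x,r)}u$.
\item \emph{Poincar\'e}. If $f\in H^1(Q)$ has mean zero on a rectangular box $Q$ with sides at most $\ell$, then $\int_Q|\nabla f|^2\ge\pi^2\ell^{-2}\int_Qf^2$.
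\end{itemize}

Let $q$ be the quadratic form of $\hDW-\mu_+$. For real $\phi$ in its domain we have the ground state representation
\begin{equation}\label{eq:GSR}
q[\phi]=\int_{\R^d}\Big|\nabla\frac{\phi}{u_+}\Big|^2u_+^2\,dx.
\end{equation}
For $\phi\in C_c^\infty$ this is obtained by testing the equation of $u_+$ against $\phi^2/u_+$, and it extends to the form domain by density. In particular $q[\theta u_+]=\int|\nabla\theta|^2u_+^2$ if $\theta$ is bounded and Lipschitz.

\begin{lemma}[\textbf{Low energy states live in the wells}]\label{lem:uniform}\mbox{}\\
There are $\Lambda,R>0$ independent of $L$ such that $0\le\mu_+\le\muex\le\Lambda$ and
\begin{equation}\label{eq:mass}
\int_{\{\rho<R\}}\phi^2\,dx\ge\frac12
\end{equation}
for every real normalized $\phi\in\mathrm{span}\{u_+,u_-,\uex\}$.
\end{lemma}

\begin{proof}
We have $0\le\hDW\le-\Delta+|x-\bx|^s+M$. By min-max we may take for $\Lambda$ the third eigenvalue of $-\Delta+|x|^s+M$. Then
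\begin{equation*}
R^s\int_{\{\rho\ge R\}}\phi^2\,dx\le\langle\phi,\hDW\phi\rangle\le\Lambda,
\end{equation*}
and we choose $R=(2\Lambda)^{1/s}$.
\end{proof}

All our $L^\infty$ bounds come from the next lemma. Its proof is the classical device of adding a variable to absorb the eigenvalues, see e.g.\ \cite{JerLeb-99}.

\begin{lemma}[\textbf{From local $L^2$ bounds to pointwise bounds}]\label{lem:local}\mbox{}\\
For $b\in\{-1,0,1\}$ and all $x\in\R^d$,
\begin{equation}\label{eq:local}
|u_+(x)+b\,u_-(x)|\le C\|u_++b\,u_-\|_{L^2(B(x,1))}+C|b|(\mu_--\mu_+).
\end{equation}
In particular, $\|u_+\|_{L^\infty}\le C$.
\end{lemma}

\begin{proof}
The function
\begin{equation*}
U(y,t)=\cosh(t\sqrt{\mu_+})\,u_+(y)+b\cosh(t\sqrt{\mu_-})\,u_-(y)
\end{equation*}
solves $\Delta_{y,t}U=(\VDW+W)U$ on $\R^{d+1}$. Hence
\begin{equation*}
\Delta_{y,t}U^2=2|\nabla_{y,t}U|^2+2(\VDW+W)U^2\ge0,
\end{equation*}
and the mean value inequality gives $|U(x,0)|\le C\|U\|_{L^2(B(x,1)\times(-1,1))}$. For $|t|\le1$ the map $\mu\mapsto\cosh(t\sqrt\mu)$ is uniformly bounded and Lipschitz on $[0,\Lambda]$, so that
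\begin{equation*}
|U(y,t)|\le C|u_+(y)+b\,u_-(y)|+C|b|(\mu_--\mu_+)|u_-(y)|.
\end{equation*}
Since $\|u_-\|=1$, this proves \eqref{eq:local}.
\end{proof}

\subsection{Decay estimates}

We need these only for $u_+$. Observe that for fixed $K,\eps>0$,
\begin{equation}\label{eq:shift}
A(r+K)\le(1+\eps)A(r)+C_{\eps,K}\qquad\text{for all }r\ge0,
\end{equation}
because $A(r+K)/A(r)\to1$ as $r\to\infty$.

\begin{proposition}[\textbf{Size of $u_+$ under the barrier}]\label{pro:decay}\mbox{}\\
Let $0<\eps<1$ and $L\ge2$.
\begin{itemize}
\item \textbf{Upper bound.} The mass of $u_+$ in the central slab satisfies
\begin{equation}\label{eq:tau}
\tau:=\int_{\{|x_1|<1\}}u_+^2\,dx\le C_\eps T^{1-\eps}.
\end{equation}
\item \textbf{Lower bound.} For all $x\in\R^d$,
\begin{equation}\label{eq:lower}
u_+(x)\ge c_\eps\, e^{-(1+\eps)A(\rho(x))}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Upper bound.} The weight
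\begin{equation*}
\theta=\exp\big[(1-\eps)A\big(\min\{\rho,L/2-1\}\big)\big]
\end{equation*}
is bounded and Lipschitz, with $|\nabla\theta|^2\le(1-\eps)\VDW\theta^2$. By \eqref{eq:GSR},
\begin{equation*}
\int_{\R^d}(\VDW-\Lambda)\,\theta^2u_+^2\,dx\le q[\theta u_+]\le(1-\eps)\int_{\R^d}\VDW\,\theta^2u_+^2\,dx.
\end{equation*}
Rearranging,
\begin{equation*}
\int_{\R^d}\theta^2u_+^2\,dx\le\int_{\R^d}(1+\Lambda-\eps\VDW)\,\theta^2u_+^2\,dx\le C_\eps,
\end{equation*}
since $\theta\le C_\eps$ wherever $\eps\VDW\le1+\Lambda$. On the slab we have $\rho\ge L/2-1$, hence $\theta^{-2}\le C_\eps T^{1-2\eps}$ by \eqref{eq:shift}. This gives \eqref{eq:tau}.

\emph{Lower bound.} Set $r=|x-\bx|$ and $g=e^{-(1+\eps)A(r)}$. Since $\VDW\le r^s$,
\begin{equation*}
\Delta u_+\le(r^s+M)u_+\qquad\text{on }\R^d.
\end{equation*}
On the other hand, there is $R_\eps\ge R$, independent of $L$, such that for $r\ge R_\eps$
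\begin{equation*}
\Delta g=\Big[(1+\eps)^2r^s-(1+\eps)\Big(\frac s2+d-1\Big)r^{s/2-1}\Big]g\ge(r^s+M)g.
\end{equation*}
By \eqref{eq:mass} and evenness, $u_+$ has mass at least $1/4$ in $B(\bx,R)$, so its supremum there is at least a fixed positive constant. On $B(\bx,4R_\eps)$ the potential $\VDW+W-\mu_+$ is bounded independently of $L$. Harnack's inequality thus gives $u_+\ge c_\eps\ge c_\eps g$ for $r\le R_\eps$.

It follows that $F=c_\eps g-u_+$ is subharmonic on the open set $\{F>0\}$, for $\Delta F\ge(r^s+M)F$ there. Moreover $F$ vanishes on the boundary of this set, and $F\le c_\eps g\to0$ at infinity. By the maximum principle the set is empty. Thus $u_+\ge c_\eps g$ everywhere, and \eqref{eq:lower} follows by evenness.
\end{proof}

From now on $L$ is so large that $L\ge\max\{2,2R\}$ and $\tau\le1/2$.

\section{Estimates on spectral gaps}\label{sec:gaps}

\subsection{Upper bound on the first gap}\label{sec:upper}

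Consider the trial state
\begin{equation*}
\psi=\chi u_+,\qquad\chi(x)=\max\big\{-1,\min\{1,x_1\}\big\}.
\end{equation*}
As $\chi$ is odd and $u_+$ is even, we have, using \eqref{eq:GSR} for the last identity,
\begin{equation}\label{eq:psi}
\psi\perp u_+,\qquad|\psi|\le u_+,\qquad1-\tau\le\|\psi\|^2\le1,\qquad q[\psi]=\tau.
\end{equation}
The variational principle yields
\begin{equation}\label{eq:gap tau}
\mu_--\mu_+\le\frac{\tau}{1-\tau}\le2\tau.
\end{equation}
With \eqref{eq:tau}, this is the upper bound in \eqref{eq:first gap}.

\subsection{Lower bounds on both gaps}

Here we write $\mu_2=\mu_-$ and $\mu_3=\muex$.

\begin{lemma}[\textbf{Gaps from a covering of the wells by boxes}]\label{lem:gaps}\mbox{}\\
Let $k\in\{1,2\}$. Let $\Omega\supset\{\rho<R\}$ be a union of $k$ disjoint open boxes with sides at most $\ell$. Then
\begin{equation*}
\mu_{k+1}-\mu_+\ge\frac{c}{\ell^2}\,\inf_\Omega u_+^2.
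\end{equation*}
\end{lemma}

\begin{proof}
The span of the first $k+1$ eigenfunctions contains a real normalized $\phi$ such that $f=\phi/u_+$ has mean zero on each box, for these are only $k$ linear conditions. By \eqref{eq:GSR} and Poincar\'e's inequality,
\begin{equation*}
\mu_{k+1}-\mu_+\ge q[\phi]\ge\Big(\inf_\Omega u_+^2\Big)\int_\Omega|\nabla f|^2\,dx\ge\frac{\pi^2}{\ell^2}\Big(\inf_\Omega u_+^2\Big)\int_\Omega f^2\,dx.
\end{equation*}
By \eqref{eq:mass} the last integral is at least $\frac12\|u_+\|_{L^\infty}^{-2}$, which is bounded below by Lemma~\ref{lem:local}.
\end{proof}

\emph{First gap.} Take $k=1$ and
\begin{equation*}
\Omega=\Big(-\frac L2-R,\frac L2+R\Big)\times(-R,R)^{d-1}.
\end{equation*}
On this box $\rho\le L/2+dR$. Hence \eqref{eq:lower} and \eqref{eq:shift} give $\inf_\Omega u_+^2\ge c_\eps T^{(1+\eps)^2}$. Since also $(L+2R)^{-2}\ge c_\eps T^\eps$, we obtain the lower bound in \eqref{eq:first gap}.

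\smallskip

\emph{Second gap.} Take $k=2$ and the cubes $\pm\bx+(-R,R)^d$. On them $\rho\le dR$, so $u_+\ge c$ by \eqref{eq:lower}. Therefore
\begin{equation}\label{eq:gamma}
\muex-\mu_+\ge\gamma
\end{equation}
for some $\gamma>0$ independent of $L$. As $\mu_--\mu_+\to0$, this proves \eqref{eq:second gap} for $L$ large.

\section{Estimates on eigenvectors, via the heat flow}\label{sec:eigenvectors}

Decompose the trial state of Section~\ref{sec:upper} as
\begin{equation*}
\psi=a\,u_-+\eta,\qquad\eta\perp u_+,u_-,
\end{equation*}
and fix the sign of $u_-$ so that $0\le a\le1$. By \eqref{eq:psi} and \eqref{eq:gamma} we have $\gamma\|\eta\|^2\le q[\eta]\le q[\psi]=\tau$. Consequently
\begin{equation}\label{eq:a}
1-a\le1-a^2=1-\|\psi\|^2+\|\eta\|^2\le C\tau
\end{equation}
and
\begin{equation}\label{eq:close}
\|u_--\psi\|^2=(1-a)^2+\|\eta\|^2\le C\tau.
\end{equation}
By itself, \eqref{eq:close} would give \eqref{eq:L1} with the rate $T^{1/2-\eps}$ only. The heat flow removes the term $\eta$, responsible for this loss, while preserving the constraint $|\psi|\le u_+$.

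\subsection{The $L^1$ and $L^2$ estimates}

The semigroup $S_t=e^{-t(\hDW-\mu_+)}$ preserves positivity and fixes $u_+$. Applying it to $-u_+\le\psi\le u_+$ gives
\begin{equation*}
|S_t\psi|\le u_+\qquad\text{for all }t\ge0.
\end{equation*}
The excess of $|u_-|$ over $u_+$ therefore obeys
\begin{equation*}
G:=\max\big\{|u_-|-u_+,0\big\}\le|u_--S_t\psi|.
\end{equation*}
Now $S_t\psi=ae^{-t(\mu_--\mu_+)}u_-+S_t\eta$, and $\|S_t\eta\|\le e^{-\gamma t}$ by \eqref{eq:gamma}. Using \eqref{eq:a} and \eqref{eq:gap tau} we find
\begin{equation*}
\|G\|\le(1-a)+t(\mu_--\mu_+)+e^{-\gamma t}\le C(1+t)\tau+e^{-\gamma t}.
\end{equation*}
With the choice $t=\gamma^{-1}\log(1/T)$, the bound \eqref{eq:tau} yields
\begin{equation*}
\|G\|\le C\big(1+\log(1/T)\big)\tau+T\le C_\eps T^{1-\eps}.
\end{equation*}
Since $u_-^2-u_+^2$ has integral zero, its $L^1$ norm is twice that of its positive part:
\begin{equation*}
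\big\|u_-^2-u_+^2\big\|_{L^1}=2\int_{\R^d}G\,\big(|u_-|+u_+\big)\,dx\le4\|G\|.
\end{equation*}
This proves \eqref{eq:L1}. The pointwise inequality $(u_+-|u_-|)^2\le|u_+^2-u_-^2|$ then gives \eqref{eq:L2}.

\subsection{The $L^\infty$ estimate}

Let $x_1\ge0$. In the ball $B(x,1)$, the function $u_+-\psi$ vanishes outside of the central slab and is bounded by $2u_+$. By \eqref{eq:close},
\begin{equation*}
\|u_+-u_-\|_{L^2(B(x,1))}\le2\sqrt\tau+\|\psi-u_-\|\le C\sqrt\tau.
\end{equation*}
Lemma~\ref{lem:local} with $b=-1$, together with \eqref{eq:gap tau}, gives
\begin{equation*}
\big|u_+(x)-|u_-(x)|\big|\le|u_+(x)-u_-(x)|\le C\sqrt\tau.
\end{equation*}
For $x_1\le0$ the same argument applies to $u_++\psi$ and $u_++u_-$, with $b=1$. In view of \eqref{eq:tau}, this proves \eqref{eq:Linfty} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
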